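\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title{Which extensions characterize moment sequences?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schm\"udgen proved that a linear functional on $\R[x_1,\dots,x_d]$ is a moment functional if and only if it extends positively to the algebra obtained by adjoining all fractions $x_kx_l/|x|^2$. We determine, under a finiteness assumption, all algebras generated by homogeneous functions for which this theorem is true. The answer depends only on the elements of degree one. It follows that $d-1$ adjoined functions suffice and that this number is optimal. We also find all $*$-subsemigroups of $\Z^2$ for which the theorem of Stochel and Szafraniec on the complex moment problem holds.
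\end{abstract}

\maketitle

\textbf{Key words:} moment problem, positive extension, sums of squares

\section{Introduction}

For $d\geq 2$, a positive linear functional on $\R[x]=\R[x_1,\dots,x_d]$ need not be a moment functional. One remedy is to ask for positivity on a larger algebra. K.~Schm\"udgen \cite[Theorem 7]{schm} deduced from his fibre theorem that the moment functionals are exactly the restrictions of the positive functionals on
$$
\cA=\R\big[x,\ x_kx_l/|x|^2\ (k,l=1,\dots,d)\big].
$$
The case $d=2$ is due to J.~Stochel and F.~H.~Szafraniec \cite{stsz}. In this case C.~Scheiderer and K.~Schm\"udgen \cite{ss} showed that all nonnegative elements of $\cA$ are sums of squares; see \cite{css} for related extension problems.

These results keep the algebra $\cA$ fixed. Here we ask which algebras can take its place. Our main result (Theorem \ref{main}) is a necessary and sufficient condition: sums of squares of elements of degree one must approximate all nonnegative even continuous functions on the unit sphere. Necessity holds without any restriction. Sufficiency requires a finiteness assumption on the algebra or continuity of the extension, and we show that it fails if both are dropped.

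The criterion gives several sharp forms of Schm\"udgen's theorem. We describe all finite families of polynomials in $x/|x|$ that can replace the $d(d+1)/2$ fractions (Theorem \ref{lines}). The least possible number of adjoined functions is $d-1$, and $d$ generic linear combinations of the fractions suffice (Theorem \ref{number}). Finally, we classify the admissible subalgebras of $\cA$ that are invariant under dilations and orthogonal maps (Theorem \ref{rot}), and the admissible semigroups for the complex moment problem (Theorem \ref{semi}). These last two results need no finiteness assumption.

We use the following notation. For a subspace $V$ of a commutative real algebra, $\sum V^2$ is the set of finite sums of squares of elements of $V$. A linear functional on an algebra $\cB$ is \emph{positive} if it is nonnegative on $\sum\cB^2$. A \emph{character} is a unital homomorphism into $\R$. A \emph{moment functional} on $\R[x]$ is the integral with respect to a positive Borel measure on $\R^d$. By Haviland's theorem \cite[Theorem 3.1.2]{marshall}, these are the functionals that are nonnegative on all nonnegative polynomials.

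Let $S$ be the unit sphere of $\R^d$, let $C(S)$ be its algebra of real continuous functions, and let $\R[S]$ be the subalgebra of polynomial functions. We write $r=|x|$ and $u=x/|x|$.

\section{A criterion for the extension property}

All our algebras lie in the algebra $\cC=C(S)[r]$ of finite sums
$$
F=\sum\nolimits_{n\geq0}F_n(u)\,r^n,\qquad F_n\in C(S),
$$
considered as functions on $\R^d\setminus\{0\}$. Degrees in $\cC$ refer to $r$. We put $F(u,t)=\sum_n F_n(u)t^n$ for all $t\in\R$, so that $f(u,t)=f(tu)$ for $f\in\R[x]$.

An \emph{extension algebra} is an algebra $\cB$ with $\R[x]\subseteq\cB\subseteq\cC$. We set
$$
B_n=\{F_n:F\in\cB\}\subseteq C(S)
$$
and call $\cB$ \emph{graded} if $\cB=\bigoplus_n r^nB_n$, that is, if $\cB$ is invariant under dilations. For instance, $\cA$ is graded, and $A_n$ consists of the elements of $\R[S]$ with the parity of $n$. A functional $\cL$ on a graded algebra $\cB$ is \emph{continuous in degree $n$} if $e\mapsto\cL(r^ne)$ is bounded on $B_n$ for the supremum norm. It is \emph{continuous} if this holds for all $n$.

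\begin{dfn}
An extension algebra $\cB$ has the\\
$\bullet$ \emph{extension property (EP)} if the moment functionals on $\R[x]$ are exactly the restrictions of the positive functionals on $\cB$,\\
$\bullet$ \emph{density property (D)} if every nonnegative even function in $C(S)$ is a uniform limit of elements of $\sum B_1^2$.
\end{dfn}

One half of (EP) is automatic. If $\mu$ represents $L$ and $v\in S$, then
\begin{equation}\label{lift}
\cL(F)=\mu(\{0\})F_0(v)+\int_{\R^d\setminus\{0\}}F\,d\mu
\end{equation}
is a continuous positive extension of $L$ to $\cC$.

\begin{dfn}\label{tame}
A graded extension algebra is \emph{tame} if it coincides in all sufficiently large degrees with a finitely generated graded extension algebra $\cD\subseteq\R[S][r]$ with the following property: a character of $\cD$ that annihilates $x_1,\dots,x_d$ annihilates all homogeneous elements of positive degree.
\end{dfn}

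The condition on characters is obvious when $\cD$ is generated by $\R[x]$ and functions of degree zero. In particular, $\cA$ is tame, and so is every graded extension algebra that coincides with $\cA$ in large degrees.

\begin{thm}\label{main}
Let $\cB$ be an extension algebra.\\
(i) If $\cB$ is tame, then (EP) and (D) are equivalent.\\
(ii) For arbitrary $\cB$, (EP) implies (D).\\
(iii) If $\cB$ is graded, then (D) holds if and only if the moment functionals are exactly the restrictions of the continuous positive functionals on $\cB$.\\
(iv) For each $d\geq2$ there is a graded extension algebra contained in $\cA$ which has (D) but not (EP).
\end{thm}

Proposition \ref{nec} gives (ii) and the necessity of (D) in (i) and (iii). In view of (\ref{lift}), Proposition \ref{suff} completes (iii), and together with Proposition \ref{auto} it completes (i). Assertion (iv) is proved at the end of this section.

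We begin with a construction in one variable.

\begin{lem}\label{onevar}
Let $n\geq1$. For all small $\eps>0$ there are a polynomial
$$
G(y,t)=G_0(t^2)+y\,t^{2n}G_1(t^2)+y^2t^{2n}G_2(t^2)
$$
and linear functionals $\ell_y^{+},\ell_y^-$ on $\R[t]$, whose values depend continuously on $y\in[0,\eps]$, such that $G\geq0$ on $[0,\eps]\times\R$ and
$$
\ell_y^\pm(g^2)\geq\pm g'(0)^2\quad (g\in\R[t]),\qquad
\ell_y^\pm(G(y,\cdot))=\pm y+O(\eps^{3/2}).
$$
The implied constant depends only on $n$.
\end{lem}

\begin{proof}
Put $s=t^2$. Fix $p\in\R[s]$ of degree $n$ with $n$ distinct positive zeros and $p(0)=1$. Denote the remainder of $q\in\R[s]$ modulo $s^n$ by $[q]$, and set
$$
a_y=p-\tfrac{y}{2}[sp]-\tfrac{y^2}{8}[s^2p].
$$
Since $(1-z/2-z^2/8)^2\equiv1-z$ modulo $z^3$, we have
$$
a_y^2+ysp^2=p^2+ys^nG_1(s)+y^2s^nG_2(s)+y^3R(y,s)
$$
with polynomials $G_1,G_2,R$ and $\deg_sR\leq 2n$. Choose $C$ such that $|R|\leq C(1+s)^{2n}$ for $0\leq y\leq1$ and $s\geq0$. Put $G_0=p^2+C\eps^3(1+s)^{2n}$. For $0\leq y\leq\eps$ we obtain
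\begin{equation}\label{G}
G=a_y^2+ysp^2+E,
\end{equation}
where $E\geq0$ and the coefficients of $E$ are $O(\eps^3)$. Thus $G\geq0$ and $\deg_tG\leq4n+2$.

For small $y$, the polynomial $a_y(t^2)$ has $2n$ simple real zeros $t_j$, which depend continuously on $y$. We have $p(t_j^2)=O(y)$, so (\ref{G}) gives
\begin{equation}\label{small}
G(y,t_j)=O(\eps^3).
\end{equation}

Let $\alpha=a_y'(0)$, and let $g=\sum_k g_kt^k$ have degree at most $2n+1$. The functional $g\mapsto g_2-\alpha g_0$ annihilates $a_y(t^2)$ and $t\,a_y(t^2)$, hence every such $g$ that vanishes at all $t_j$. Therefore
$$
g_2-\alpha g_0=\sum\nolimits_j c_jg(t_j).
$$
Inserting the Lagrange polynomials shows that the $c_j$ are continuous in $y$. Define $\Lambda(q)=q''(0)/2-2\alpha q(0)$. Then
$$
\Lambda(g^2)=g_1^2+2g_0\sum\nolimits_jc_jg(t_j),\qquad \Lambda(G(y,\cdot))=y+O(\eps^3).
$$
For $q\in\R[t]$ of degree at most $4n+2$ we set
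$$
\ell_y^\pm(q)=\pm\Lambda(q)+\eps^{3/2}q(0)+\eps^{-3/2}\Big(\sum_jc_j^2\Big)\sum_jq(t_j)+\eps^2\int_0^1q\,dt .
$$
By (\ref{small}), $\ell_y^\pm(G(y,\cdot))=\pm y+O(\eps^{3/2})$. By the Cauchy--Schwarz inequality, the quadratic forms $\ell_y^\pm(g^2)\mp g_1^2$ are at least $\eps^2\int_0^1g^2dt$. So they are positive definite for $\deg g\leq2n+1$.

For $k=2n+2,2n+3,\dots$ we now put $\ell_y^\pm(t^{2k-1})=0$ and $\ell_y^\pm(t^{2k})=C_k$. In the matrices of the forms for $\deg g\leq k$, the number $C_k$ occurs only as the last diagonal entry. Since $[0,\eps]$ is compact, a large $C_k$ keeps these matrices positive definite for all $y$.
\end{proof}

\begin{prop}\label{nec}
If an extension algebra $\cB$ does not have (D), then there is a continuous functional on $\cC$ which is positive on $\cB$ and whose restriction to $\R[x]$ is not a moment functional.
\end{prop}

\begin{proof}
Some nonnegative even function $\varphi$ lies outside the closure of $\sum B_1^2$. By the Weierstrass theorem we can assume that $0\leq\varphi\leq1$ and that $\varphi$ is the restriction of a form of even degree $n\geq2$. The Hahn--Banach theorem provides a finite signed measure $\sigma=\sigma^+-\sigma^-$ on $S$ such that
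$$
\int\varphi\,d\sigma<0\qquad\text{and}\qquad\int w^2d\sigma\geq0\quad\text{for all } w\in B_1.
$$
With the notation of Lemma \ref{onevar}, define
$$
\cL(F)=\int_S\ell^+_{\eps\varphi(u)}(F(u,\cdot))\,d\sigma^+(u)+\int_S\ell^-_{\eps\varphi(u)}(F(u,\cdot))\,d\sigma^-(u).
$$
This functional is continuous, and $\cL(F^2)\geq\int F_1^2\,d\sigma\geq0$ for $F\in\cB$.

Both $r^{2n}\varphi$ and $r^{2n}\varphi^2$ belong to $\R[x]$. Hence $f=G(\eps\varphi(u),r)$ is a nonnegative polynomial in $x$. But $\cL(f)=\eps\int\varphi\,d\sigma+O(\eps^{3/2})$ is negative for small $\eps$.
\end{proof}

\begin{prop}\label{suff}
Let $\cB$ be a graded extension algebra with (D). If a positive functional $\cL$ on $\cB$ is continuous in all large degrees, then its restriction to $\R[x]$ is a moment functional.
\end{prop}

\begin{proof}
By Haviland's theorem we have to show that $\cL(f)\geq0$ for each nonnegative $f\in\R[x]$. Choose $n\geq1$ such that $2n\geq\deg f$ and $\cL$ is continuous in all degrees above $n$. It suffices to treat $f+\eps(1+|x|^{2n})$ for $\eps>0$. So we can assume that $f(0)=1$ and that, for every $u\in S$, the polynomial $t\mapsto f(tu)$ has degree $2n$ and no real zero.

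Let $\omega_u(t)=\prod(1-t/z)$, where $z$ runs, with multiplicities, over the zeros of this polynomial in the upper half-plane. Write $\omega_u(t)=a_u(t)+i\,t\,b_u(t)$ with real polynomials $a_u,b_u$. Their coefficients are continuous in $u$, and
$$
f(tu)=a_u(t)^2+t^2b_u(t)^2,\qquad a_u(0)=1,\qquad b_{-u}(t)=b_u(-t).
$$
The last relation follows from $\omega_{-u}(t)=\overline{\omega_u(-t)}$ for $t\in\R$.

In the rest of the proof, convergence means uniform convergence of all coefficients. Put $Q=r^2b_u(r)^2$. Let $(\varphi_i)$ be a finite partition of unity on $S$ by even functions, with $\varphi_i$ supported within distance $\delta$ of two points $\pm v_i$. Then
$$
\sum\nolimits_i r^2\varphi_i(u)\,b_{v_i}(\langle x,v_i\rangle)^2\to Q\qquad\text{as }\delta\to0.
$$
By (D), each $\varphi_i$ can be approximated from $\sum B_1^2$. Since $rB_1\subseteq\cB$, we obtain elements $Q^{(j)}\in\sum\cB^2$ of degree at most $2n$, without a term of degree zero, that converge to $Q$.

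Let $g^{(j)}$ be the sum of the terms of degree at most $n$ in
$$
\sum\nolimits_{k=0}^n\binom{1/2}{k}\big(f-Q^{(j)}-1\big)^k .
$$
It belongs to $\cB$, because $\cB$ is graded, and it is the $n$-th Taylor polynomial in $r$ of $(f-Q^{(j)})^{1/2}$. Since $f-Q=a_u(r)^2$ and $\deg a_u\leq n$, we have $g^{(j)}\to a_u(r)$. Hence
$$
R^{(j)}=f-Q^{(j)}-(g^{(j)})^2\in\cB
$$
tends to zero and has only terms of degrees $n+1,\dots,2n$. It follows that $\cL(f)\geq\cL(R^{(j)})\to0$.
\end{proof}

The next proof uses the fibre method of \cite{schm2003,schm}. The fibre theorem itself does not apply, since elements of degree zero are not assumed to be bounded on the characters of $\cD$, and the functional need not be defined on all of $\cD$.

\begin{prop}\label{auto}
If $\cB$ is tame and has (D), then every positive functional $\cL$ on $\cB$ is continuous in all large degrees.
\end{prop}

\begin{proof}
Let $\cD=\bigoplus r^nD_n$ be as in Definition \ref{tame}. Choose finitely many homogeneous generators of $\cD$, and let $h_1,\dots,h_m$ be those of degree zero. Fix $N\geq1$ such that all generators have degree at most $N$ and $D_n=B_n$ for $n\geq N$. Then $\cJ=\bigoplus_{n\geq N}r^nD_n$ is an ideal of $\cD$ contained in $\cB$. For $\lambda\in\R^m$ let $\cI_\lambda$ be the ideal of $\cD$ generated by the $h_j-\lambda_j$.

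\smallskip
\emph{Step 1. There is $\rho>0$ with $\cL(h_j^2a^2)\leq\rho\,\cL(a^2)$ for all $a\in\cJ$ and all $j$.}

Split $h=h_j$ into its even part $h'$ and its odd part $h''$. Since $\sum_{k,l}(u_ku_l)^2=1$, the cone $\sum A_0^2$ is Archimedean \cite[Section 5.2]{marshall}. So for large $\rho$,
$$
\rho-h^2=(\rho-2h'^2-2h''^2)+(2h'-h)^2
$$
is a sum of squares in $A_0[h]$. For large $M$ we therefore have $r^{2M}\in\cJ$ and $r^{4M}(\rho-h^2)\in\sum\cJ^2$. By induction, $\cL(r^{4M}h^{2n})\leq\rho^n\cL(r^{4M})$.

Let $a\in\cJ$. Every character of $\cD$ that annihilates $r^{2M}$ annihilates $a$. The real Nullstellensatz \cite[Theorem 2.2.1]{marshall} gives an identity
$$
a^{2p}+\sum\nolimits_i b_i^2=r^{2M}c
$$
in $\cD$. After multiplication by an even power of $a$, we can assume that $b_i,c\in\cJ$ and that $p$ is a power of $2$. Then
$$
\cL\big((ah^n)^{2p}\big)\leq\cL(c\,r^{2M}h^{2np})\leq\cL(c^2)^{1/2}\cL(r^{4M}h^{4np})^{1/2}=O(\rho^{np}).
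$$
Repeated use of the Cauchy--Schwarz inequality gives $\gamma_n:=\cL(a^2h^{2n})=O(\rho^n)$. Since also $\gamma_n^2\leq\gamma_{n-1}\gamma_{n+1}$, this forces $\gamma_1\leq\rho\gamma_0$.

\smallskip
\emph{Step 2. Let $k\geq4N$ and let $e\in D_{2k}$ be nonnegative on $S$. Then $\Lambda(r^{2k}e)\geq0$ for every positive functional $\Lambda$ on $\cD$ that annihilates some $\cI_\lambda$.}

Put $Y=\{v\in S:h_j(v)=\lambda_j\text{ for all }j\}$. The space $D_{2N}|_Y$ is finite dimensional, because $D_{2N}$ is a finitely generated module over $\R[h_1,\dots,h_m]$. Moreover, $\sum B_1^2\subseteq B_2\subseteq B_{2N}=D_{2N}$. By (D), the space $D_{2N}|_Y$ thus contains the restrictions of all even continuous functions. Hence $Y$ is finite, and for each line $l$ through $0$ that meets $Y$ there is $e_l\in D_{2N}$ whose restriction to $Y$ is the indicator function of $Y\cap l$.

There is also $c_l\in D_{2N}$ with $c_l=\sqrt e$ on $Y\cap l$. If $e$ is constant on this set, take a constant. Otherwise $Y\cap l=\{v,-v\}$ and $e(v)\neq e(-v)$, so some generator $r^jb$ satisfies $b(v)\neq(-1)^jb(-v)$. Then $b\langle u,v\rangle^{2N-j}\in D_{2N}$ separates $v$ and $-v$, and we take a linear combination of this function and $1$. Now $c=\sum_le_lc_l\in D_{4N}$ satisfies $c^2=e$ on $Y$.

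We claim that
$$
P=r^{2k}(e-c^2)=r^{2k}e-|x|^{2k-8N}(r^{4N}c)^2
$$
is annihilated by every character $\chi$ of $\cD$ that annihilates $\cI_\lambda$. If $\chi(x)=0$, this holds by Definition \ref{tame}. If $\chi(x)\neq0$, then $\chi$ extends to $\cD[r^{-2}]$, and further to a complex-valued homomorphism on its integral extension $\cD[r^{-2}][r]=\R[S][r,r^{-1}]$. The number $t=\chi(r)$ is real, since $t^2=|\chi(x)|^2$. So $\chi$ is the evaluation at $(v,t)$, where $v=\chi(x)/t\in Y$, and $\chi(P)=0$.

By the real Nullstellensatz, a positive functional that annihilates an ideal also annihilates every element vanishing on the real zero set of that ideal; see the proof of \cite[Proposition 4(iii)]{schm}. Thus $\Lambda(P)=0$, which proves Step 2.

\smallskip
\emph{Step 3. Conclusion.}

For $a\in\cJ$, the functional $\Lambda=\cL(a^2\,\cdot)$ is positive on $\cD$. By Step 1, the $h_j$ act as commuting bounded self-adjoint operators on its GNS space. Let $E$ be their joint spectral measure, and put $\nu=\langle E(\cdot)1,1\rangle$. For $b$ in a countable basis of $\cD$ let $\lambda\mapsto\Lambda_\lambda(b)$ be the density of $\langle E(\cdot)b,1\rangle$ with respect to $\nu$, and extend $\Lambda_\lambda$ linearly. A comparison of moments shows that these compactly supported measures are real and that
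$$
\langle E(\cdot)b^2,1\rangle=\langle E(\cdot)b,b\rangle\geq0,\qquad
d\langle E(\lambda)h_jb,1\rangle=\lambda_j\,d\langle E(\lambda)b,1\rangle .
$$
Apply this to the rational combinations of the basis. It follows that for almost all $\lambda$ the functional $\Lambda_\lambda$ is positive and annihilates $\cI_\lambda$. Since $\Lambda=\int\Lambda_\lambda\,d\nu$, the conclusion of Step 2 holds for $\Lambda$.

Finally, let $k\geq4N$ and $e\in B_k$ with $|e|\leq1$. We use the preceding fact for $a=r^ke$ and the nonnegative function $1-e^2$. This gives
$$
\cL(a^4)\leq\cL(a^2r^{2k})\leq\cL(a^4)^{1/2}\cL(r^{4k})^{1/2}.
$$
Therefore $\cL(a)^4\leq\cL(1)^3\cL(a^4)\leq\cL(1)^3\cL(r^{4k})$, a bound independent of $e$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{main}(iv):}\\
The Motzkin polynomial is a nonnegative sextic outside the closed cone of sums of squares. Hence there is a functional $\cL$ on the polynomials of degree at most $6$ that is negative on the Motzkin polynomial and strictly positive on all nonzero squares. Let $(\psi_j)_{j\geq3}$ be a sequence of odd polynomials which is dense in the odd functions of $C(S)$. Starting with $\cB^{(3)}=\R[x]$, we define
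$$
\cB^{(j+1)}=\cB^{(j)}[rw_j],\qquad w_j=\psi_j+j^{-1}u_1^{K_j},
$$
with large odd integers $K_j$. These algebras are finite dimensional in each degree.

Suppose that $\cL$ is defined on $\cB^{(j)}$ up to degree $2j$ and is strictly positive on nonzero squares there. The least degree of a polynomial representative is additive on products in $\R[S]$, because the associated graded ring $\R[u]/(u_1^2+\dots+u_d^2)$ is a domain. So for large $K_j$, each element of $\cB^{(j+1)}$ of degree at most $2j$ has a unique expression $\sum_ib_i(rw_j)^i$ with $b_i\in\cB^{(j)}$ of degree at most $2j-i$. We assign to it the value $\int_0^1\cL(\sum_ib_it^i)\,dt$. This preserves strict positivity on squares. So does the extension by zero in degree $2j+1$ and by a large multiple of the integral over $S$ in degree $2j+2$.

By induction we obtain a positive functional on $\cB=\bigcup_j\cB^{(j)}\subseteq\cA$ which is negative on the Motzkin polynomial. Thus (EP) fails. On the other hand, $B_1$ is dense in the odd functions, and $\varphi=\sum_k(u_k\sqrt\varphi)^2$ for each even $\varphi\geq0$. Hence (D) holds. \hfill$\Box$

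\section{Application to the number of adjoined functions}

Let $h=(h_1,\dots,h_m)$ with $h_j\in\R[S]$. We consider the tame algebras
$$
\cA_h=\R[x,h_1(u),\dots,h_m(u)],\qquad \cA_h^0=\R+x_1\cA_h+\dots+x_d\cA_h .
$$
The elements of $\cA_h^0$ extend continuously to $\R^d$.

\begin{thm}\label{lines}
The following are equivalent:\\
(i) $\cA_h$ has (EP).\\
(ii) $\cA_h^0$ has (EP).\\
(iii) For each $\lambda\in\R^m$, the distinct lines $\R v$ with $v\in S$ and $h(v)=\lambda$ are linearly independent.
\end{thm}

\begin{proof}
Both algebras have $B_1=\sum_ku_k\R[h]$. By Theorem \ref{main} it suffices to show that (D) is equivalent to (iii).

Suppose that $v_0,\dots,v_k\in h^{-1}(\lambda)$ lie on distinct lines and that $v_0=\sum_{i\geq1}c_iv_i$. On $h^{-1}(\lambda)$, each element of $B_1$ agrees with a linear form. So every $\varphi$ in the closure of $\sum B_1^2$ satisfies $\varphi(v_0)\leq(\sum_ic_i^2)\sum_{i\geq1}\varphi(v_i)$, and (D) fails.

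Now assume (iii). Let $\varphi\geq0$ be even and continuous, and let $\eps>0$. For each $\lambda\in h(S)$ there is a sum $q_\lambda$ of squares of linear forms that equals $\varphi$ on $h^{-1}(\lambda)$. By compactness, $|q_\lambda-\varphi|<\eps$ on $h^{-1}(U_\lambda)$ for some neighbourhood $U_\lambda$ of $\lambda$. Choose finitely many continuous functions $\psi_i$ on $h(S)$, supported in sets $U_{\lambda_i}$, such that $\sum_i\psi_i^2=1$. Then $|\varphi-\sum_i\psi_i(h)^2q_{\lambda_i}|<\eps$. Approximating the $\psi_i$ by polynomials gives (D).
\end{proof}

Schm\"udgen's theorem is assertion (i) for $h=(u_ku_l)_{k,l}$, where each nonempty fibre gives a single line.

\begin{thm}\label{number}
Let $d\geq2$.\\
(i) A linear functional on $\R[x]$ is a moment functional if and only if it has a positive extension to
$$
\R\big[x_1,\dots,x_d,\ x_1/|x|,\dots,x_{d-1}/|x|\big].
$$
(ii) No algebra generated by $\R[x]$ and fewer than $d-1$ elements of $\cC$ has (EP).\\
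(iii) For all $d$-tuples $(q_1,\dots,q_d)$ of quadratic forms outside a proper algebraic subset, the subalgebra $\R[x,q_1/|x|^2,\dots,q_d/|x|^2]$ of $\cA$ has (EP).
\end{thm}

\begin{proof}
(i): The fibres of $(u_1,\dots,u_{d-1})$ on $S$ have at most two points, so Theorem \ref{lines} applies.

(ii): Suppose that $\cB=\R[x,F^1,\dots,F^m]$ has (EP). Let $Y$ be a fibre of the continuous map $(F_0^1,\dots,F_0^m):S\to\R^m$. By the chain rule, $B_1|_Y$ is spanned by the restrictions of the $u_k$ and the $F_1^j$. Hence $(\sum B_1^2)|_Y$ lies in a finite dimensional space. Since (D) holds by Theorem \ref{main}(ii), $Y$ is finite. A continuous map with finite fibres between compact metric spaces cannot lower the dimension \cite[Theorem VI 7]{hw}. Thus $m\geq d-1$.

(iii): If condition (iii) of Theorem \ref{lines} fails, some fibre contains a minimal linearly dependent set $v_0,\dots,v_k$ with $2\leq k\leq d$. Such tuples of unit vectors form a semi-algebraic set of dimension $k(d-1)+k-1=kd-1$.

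Fix one tuple, and choose linear forms $t_i$ with $t_i(v_j)=\delta_{ij}$ for $i,j\geq1$. By minimality, $t_i(v_0)\neq0$. The forms $t_1t_2,t_1^2,\dots,t_k^2$ show that the evaluations at $v_0,\dots,v_k$ are linearly independent on quadratic forms. So the equations $q_j(v_i)=q_j(v_0)$ impose $kd$ independent linear conditions on $(q_1,\dots,q_d)$. Therefore the exceptional $d$-tuples form a semi-algebraic set of positive codimension.
\end{proof}

\noindent Remarks.\\
1. The least number of elements of $\cA$ itself that must be adjoined is thus $d-1$ or $d$. It is $d-1$ for $d=2$ and $d=3$: take $h=u_1^2$ and $h=(u_1^2-u_2^2,\,u_1u_2)$, whose fibres give at most two lines. For $d\geq4$ we do not decide between the two values.

2. The lower bound concerns sums of homogeneous functions. The extension theorems of Putinar and Vasilescu \cite{pv} and of Marshall \cite{marshall2} use fractions such as $(1+|x|^2)^{-1}$, which are not in $\cC$. There a single fraction is enough.

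3. By Theorem \ref{lines}(ii), functions continuous on all of $\R^d$ suffice. For $d\geq2$, no extension algebra of functions differentiable at $0$ has (EP), since $B_1$ then consists of linear forms.

4. Independence of tangents at a multiple point is a known condition for sums of squares and moment problems on a single real curve; see Plaumann \cite{plaumann} and the work of Scheiderer cited there. Theorem \ref{lines}(iii) is this condition for the unions of lines that occur as fibres.

\section{Application to invariant algebras and the complex moment problem}

Let $d\geq2$, and let $\cH_k$ be the space of spherical harmonics of degree $k$. The facts on these spaces that we use are in \cite[Chapter 1]{dx}. Let $\cB\subseteq\cA$ be a graded extension algebra which is invariant under $O(d)$. The $\cH_k$ are pairwise inequivalent irreducible $O(d)$-modules, so
$$
B_1=\bigoplus\nolimits_{k\in K}\cH_k
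$$
for a set $K$ of odd numbers.

\begin{thm}\label{rot}
The algebra $\cB$ has (EP) if and only if $K$ contains arbitrarily long strings of consecutive odd numbers.
\end{thm}

\begin{proof}
Recall that $u_j\cH_k\subseteq\cH_{k-1}\oplus\cH_{k+1}$. Suppose that $K$ contains arbitrarily long strings, and let $\psi\in A_0$. Then $\psi\cH_k\subseteq B_1$ for a suitable $k$. By the addition formula, $\cH_k$ has a basis $(Y_i)$ with $\sum_iY_i^2=1$. Hence
$$
\psi^2=\sum\nolimits_i(\psi Y_i)^2\in\sum B_1^2 .
$$
This gives (D). It also gives $B_2=A_2$, and so $B_n=A_n$ for all $n\geq2$. Thus $\cB$ is tame, and Theorem \ref{main}(i) yields (EP).

Now suppose that all strings have length at most $m$. We show that there is $c<1$ such that
\begin{equation}\label{gap}
\|u_1w\|^2\leq c\,\|w\|^2\qquad\text{for all }w\in B_1,
\end{equation}
in the norm of $L^2(S)$. Then $\int u_1^2\varphi\leq c\int\varphi$ for all $\varphi$ in the closure of $\sum B_1^2$. An even function concentrated near $\pm(1,0,\dots,0)$ violates this inequality, so (D) and (EP) fail.

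The components of $w$ belonging to different maximal strings remain orthogonal after multiplication by $u_1$. We may therefore treat each string separately. For a single string, (\ref{gap}) holds with some $c<1$ by finite dimensionality. It remains to find a uniform constant for the strings far out.

Both components of the map $u_1:\cH_k\to\cH_{k-1}\oplus\cH_{k+1}$ have norm at most $\frac12+o(1)$ as $k\to\infty$. For $d=2$ this is clear from $u_1=\cos\theta$. For $d\geq3$, multiplication by $u_1$ is, in the standard basis, a direct sum of Jacobi matrices of Gegenbauer polynomials with parameters $\alpha=l+(d-2)/2$, $l\in\N_0$. The entry linking degrees $k-1$ and $k$ has the square
$$
\frac14\Big(1-\frac{\alpha(\alpha-1)}{\kappa(\kappa-1)}\Big),\qquad\kappa=k+\frac{d-2}2,
$$
and $\alpha(\alpha-1)\geq-\frac14$.

Let $\xi_1,\dots,\xi_m$ be the norms of the successive harmonic components of $w$ in one string, padded with zeros, and put $\xi_0=\xi_{m+1}=0$. Then
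\begin{align*}
\|u_1w\|^2&\leq\frac{1+o(1)}4\sum_{i=0}^m(\xi_i+\xi_{i+1})^2\\
&=(1+o(1))\Big(\|w\|^2-\frac14\sum_{i=0}^m(\xi_{i+1}-\xi_i)^2\Big).
\end{align*}
The last sum is at least $m^{-2}\|w\|^2$. This proves (\ref{gap}).
\end{proof}

Consider now the $*$-semigroup $\Z^2$ with $(m,n)^*=(n,m)$. A \emph{complex moment sequence} is a sequence $s_{m,n}=\int z^m\bar z^n\,d\mu$, $(m,n)\in\N_0^2$, where $\mu$ is a positive measure on $\C$. Stochel and Szafraniec \cite{stsz} proved assertion (i) of the next theorem for the half-plane $\cN_+=\{(m,n):m+n\geq0\}$.

\begin{thm}\label{semi}
For a $*$-semigroup $\cN$ with $\N_0^2\subseteq\cN\subseteq\Z^2$ the following are equivalent:\\
(i) A sequence on $\N_0^2$ is a complex moment sequence if and only if it has a positive semidefinite extension to $\cN$.\\
(ii) $\cN\subseteq\cN_+$, and the set $\{m\in\Z:(m,1-m)\in\cN\}$ contains arbitrarily long intervals.
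\end{thm}

\begin{proof}
We identify $(m,n)$ with $z^m\bar z^n$. If $\cN\not\subseteq\cN_+$, then $|z|^{-2k}\in\cN$ for some $k\geq1$. A positive extension $\cL$ of the evaluation at $0$ would satisfy $1=\cL(1)^2\leq\cL(|z|^{4k})\cL(|z|^{-4k})=0$. So (i) fails.

Let $\cN\subseteq\cN_+$. The real-valued functions in the span of $\cN$ form a graded $O(2)$-invariant extension algebra $\cB\subseteq\cA$. Positive semidefinite sequences on $\cN$ correspond to positive functionals on $\cB$; see \cite[Section 2]{schm}. Thus (i) says that $\cB$ has (EP). Since $z^m\bar z^{1-m}=re^{i(2m-1)\theta}$, the assertion follows from Theorem \ref{rot}.
\end{proof}

\noindent Remark. In particular, $\cN_+$ can be replaced by $\{(0,0)\}\cup\{m+n\geq1\}$. No admissible semigroup is minimal. Their intersection is $\N_0^2\cup\{m+n\geq2\}$, which is not admissible.

\begin{thebibliography}{99}

\bibitem{css} D.~Cicho\'n, J.~Stochel and F.~H.~Szafraniec, \emph{Extending positive definiteness}, Trans. Amer. Math. Soc. \textbf{363} (2011), 545--577.

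\bibitem{dx} F.~Dai and Y.~Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, New York, 2013.

\bibitem{hw} W.~Hurewicz and H.~Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{marshall} M.~Marshall, \emph{Positive Polynomials and Sums of Squares}, Amer. Math. Soc., Providence, 2008.

\bibitem{marshall2} M.~Marshall, \emph{Application of localization to the multivariate moment problem}, Math. Scand. \textbf{115} (2014), 269--286.

\bibitem{plaumann} D.~Plaumann, \emph{Sums of squares on reducible real curves}, Math. Z. \textbf{265} (2010), 777--797.

\bibitem{pv} M.~Putinar and F.-H.~Vasilescu, \emph{Solving moment problems by dimensional extension}, Ann. of Math. \textbf{149} (1999), 1087--1107.

\bibitem{ss} C.~Scheiderer and K.~Schm\"udgen, \emph{Moment property and positivity for some algebras of fractions}, arXiv:2408.07390.

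\bibitem{schm2003} K.~Schm\"udgen, \emph{On the moment problem of closed semi-algebraic sets}, J. Reine Angew. Math. \textbf{558} (2003), 225--234.

\bibitem{schm} K.~Schm\"udgen, \emph{A characterization of moment sequences by extensions}, arXiv:1406.0282. Expanded version: \emph{A general fibre theorem for moment problems and some applications}, arXiv:1502.00825. Numbers refer to the first paper.

\bibitem{stsz} J.~Stochel and F.~H.~Szafraniec, \emph{The complex moment problem and subnormality: a polar decomposition approach}, J. Funct. Anal. \textbf{159} (1998), 432--491.

\end{thebibliography}
\end{document}
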